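\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{identity}[theorem]{Identity}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The massless modular Hamiltonian\\ from the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of the Longo--Morsella formula for the vacuum
modular Hamiltonian of a ball in the free massless scalar field. The candidate
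Hamiltonian moves the Poisson kernels of the Euclidean half space along circular
arcs joining the ball to its exterior. This shows both that it is selfadjoint and
that it generates the modular group, with no use of the Bisognano--Wichmann or
Hislop--Longo theorems. We also determine its domain. In space dimension $d\geq3$
the smooth, compactly supported Cauchy data form a core, as stated by Longo and
Morsella. For $d=2$ they do not, and exactly one more vector is needed.
\end{abstract}

\section{Introduction}
This paper contains an elementary proof of the formula, due to Longo and Morsella
\cite{LM}, for the vacuum modular Hamiltonian of a space ball in the free massless
scalar Quantum Field Theory.

\smallskip\noindent
{\it Background.}
The modular structure of a free field is determined at the one particle level. Let
$B$ be the open unit ball of $\RR^d$, $d\geq 2$. The waves with Cauchy data in $B$
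generate a real subspace $H(B)$ of the one particle space $\cH$, and one asks for
its modular operator $\Delta_B$.

For a wedge, the modular group was found by Bisognano and Wichmann \cite{BW}.
Hislop and Longo \cite{HL} transported this result to the double cone over $B$ by
a unitary implementing the conformal inversion; see \cite{BGL93} for general
conformal theories. Longo and Morsella differentiated the Hislop--Longo flow on
waves and obtained, in terms of Cauchy data \cite[Thm.~4.7]{LM},
\begin{equation}\label{formula}
\log\Delta_B=-2\pi A\,,\qquad A=-\imath_0K\,,\qquad
K=\begin{bmatrix}0&M\\ L&0\end{bmatrix}
 =\begin{bmatrix}0&M\\ -M^*&0\end{bmatrix}.
\end{equation}
Here $\imath_0$ is the complex structure of $\cH$, and $M$, $L$ are the closures of
\begin{equation}\label{ML}
M_0=\tfrac12(1-r^2)\,,\qquad
L_0=\tfrac12(1-r^2)\nabla^2-r\partial_r-D\,,\qquad D=\tfrac{d-1}{2}\,,
\end{equation}
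on smooth, compactly supported functions.\footnote{Numbers refer to the arXiv
version of \cite{LM}. Our sign is that of Theorem 4.7 there; equation (1) there
has the opposite sign if $i$ is read as $\imath_0$.}
Their argument for the domain also uses Araki's duality theorem \cite{Ar63}.

We prove \eqref{formula} exactly as stated for every $d\geq3$. For $d=2$ we prove
it with the second matrix, whose lower entry still acts as $L_0$, and we show that
the version with the first matrix is false: the domain of $L$ has codimension one
in that of $M^*$. The energy and entropy formulas of \cite{LM} are unaffected, and
we derive them for all $d\geq2$.

\smallskip\noindent
{\it The method.}
We start from the operator rather than from the flow. In a complex picture of
$\cH$ it is just $A=\sqrt{-\nabla^2}\,M$. Let $\theta\in(0,\pi)$ be the angle
around the sphere $\partial B$ in the half space $\RR^d\times(0,\infty)$, so that
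$\theta=0$ is the ball and $\theta=\pi$ is its exterior. Suitably normalised, the
Poisson kernels solve $\partial_\theta\psi=-A\psi$. They are therefore analytic
vectors, and $A$ is selfadjoint. Their scalar products are symmetric under
$\theta\mapsto\pi-\theta$, which gives a conjugation $J$ and hence a standard
subspace $V$ with modular operator $e^{-2\pi A}$. Letting $\theta\to\pi$ shows that
$V\subset H(B)$, and letting $\theta\to0$ shows that $V'\subset H(B)'$. So
$V=H(B)$.

The outside results needed are Nelson's analytic vector theorem, the Sobolev
inequality, the Fourier transform of the Poisson kernel, and the description of a
standard subspace by its modular data. We do not need wedges, a representation of
the conformal group, wave propagation, duality or the Reeh--Schlieder theorem.

Several of the ideas have earlier sources. The angle $\theta$ is the imaginary time
of the Hislop--Longo flow, and it underlies the physical derivation by Casini,
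Huerta and Myers \cite{CHM}. Euclidean boundary problems are used to find modular
eigenvectors in \cite{ACHP,AF}. Obtaining a selfadjoint generator from a local
evolution in imaginary time goes back to Fr\"ohlich \cite{Fr} and Klein and Landau
\cite{KL}. The link between Euclidean rotations, positive definite kernels and
modular data is developed in \cite{BJM,NO1,NO2}. Defining a subspace by prescribed
modular data is the modular localisation of \cite{BGL02}. Our contribution is to
combine these into a complete proof of \eqref{formula}, and to find the exception
at $d=2$.

\smallskip\noindent
{\it Content of this paper.}
Section \ref{abs} isolates the Hilbert space argument and Section \ref{pre} fixes
the setting. In Section \ref{ham} we identify the modular operator and then its
domain. Section \ref{ent} treats the entropy. Three elementary identities are
checked in the appendix.

\section{Abstract preliminaries}\label{abs}
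Scalar products are antilinear in the first variable. Let $H$ be a closed real
linear subspace of a complex Hilbert space $\cH$. Its symplectic complement is
$H'=\{\xi:\Im(\xi,h)=0\text{ for all }h\in H\}$, and $H''=H$. One calls $H$
{\it standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. Its {\it modular operator}
is then $\Delta_H=S_H^*S_H$, where $S_H(h+ik)=h-ik$ for $h,k\in H$.

We use two general facts. First, if $A$ is selfadjoint and $J$ is an antiunitary
involution with $JAJ=-A$, then
\begin{equation}\label{V}
V=\{\xi\in D(e^{-\pi A}): e^{-\pi A}\xi=J\xi\}
\end{equation}
is standard, with
\[
\Delta_V=e^{-2\pi A}\,,\qquad V'=\{\xi\in D(e^{\pi A}): e^{\pi A}\xi=J\xi\}\,.
\]
Indeed $Je^{-\pi A}$ is a closed antilinear involution with adjoint $Je^{\pi A}$;
see \cite{LN,BGL02}. Second, a symmetric operator $T$ is essentially selfadjoint if
it has a total set of analytic vectors, that is, vectors $\psi$ with
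$\sum_k t^k\|T^k\psi\|/k!<\infty$ for some $t>0$ (Nelson's theorem
\cite[Thm.~X.39]{RS}).

For $A$ selfadjoint, let $\cH_b$ be the space of vectors with bounded spectral
support. The spectral projections of $A$ for the intervals $[-n,n]$ commute with
$J$. So $V\cap\cH_b$ is dense in $V$ and $V'\cap\cH_b$ is dense in $V'$. Both
subspaces are invariant under $iA$, which also commutes with $J$.

\begin{proposition}\label{curves}
Let $A$ be a closed symmetric operator on $\cH$, and let $\psi_v:(0,\pi)\to\cH$ be
a family of real analytic curves with values in $D(A)$. Suppose that
\begin{itemize}
\item[$(a)$] $\psi_v'(\theta)=-A\psi_v(\theta)$;
\item[$(b)$] the complex span $\cP$ of all the vectors $\psi_v(\theta)$ is dense;
\item[$(c)$] $(\psi_{v_1}(\theta_1),\psi_{v_2}(\theta_2))$ is real, and is
unchanged when $\theta_1,\theta_2$ are replaced by $\pi-\theta_1,\pi-\theta_2$.
\end{itemize}
Then $A$ is selfadjoint with core $\cP$, and there is a standard subspace $V$ as in
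\eqref{V}, with $\Delta_V=e^{-2\pi A}$, that has the following property. For
$\xi\in\cH_b$,
\begin{equation}\label{transport}
(\psi_v(\theta),\xi)=\big(\psi_v(\tfrac\pi2),e^{(\frac\pi2-\theta)A}\xi\big)\,,
\qquad 0<\theta<\pi\,,
\end{equation}
and the right-hand side is real at $\theta=\pi$ if $\xi\in V$, and at $\theta=0$ if
$\xi\in V'$.
\end{proposition}

\begin{proof}
Let $A_1$ be the closure of $A|_\cP$. Since $A_1$ is closed, taking difference
quotients in $(a)$ gives inductively $\psi_v^{(k)}(\theta)\in D(A_1)$ and
$A_1\psi_v^{(k)}=-\psi_v^{(k+1)}$. Thus $A_1^k\psi_v=(-1)^k\psi_v^{(k)}$, and each
$\psi_v(\theta)$ is an analytic vector. By Nelson's theorem $A_1$ is selfadjoint,
so it equals its symmetric extension $A$.

By $(b)$ and $(c)$, the rule
\[
J\psi_v(\theta)=\psi_v(\pi-\theta)
\]
extends to an antiunitary involution. Differentiating it gives $JA=-AJ$ on the core
$\cP$, hence $JAJ=-A$. Define $V$ by \eqref{V}.

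For $\xi\in\cH_b$, the function
$\varphi\mapsto(\psi_v(\varphi),e^{(\varphi-\theta)A}\xi)$ has zero derivative by
$(a)$. Its values at $\theta$ and $\pi/2$ are the two sides of \eqref{transport}.
Finally, $J$ fixes $\psi_v(\frac\pi2)$. It fixes $e^{-\pi A/2}\xi$ if $\xi\in V$,
and $e^{\pi A/2}\xi$ if $\xi\in V'$. The scalar product of two vectors fixed by $J$
is real.
\end{proof}

\section{Preliminaries on the Cauchy data}\label{pre}
Throughout, $d\geq2$ and $\cS$ is the space of real, smooth, compactly supported
functions on $\RR^d$. We write $r$ for the radial coordinate, $B'=\{r>1\}$ and
$m=\frac12(1-r^2)$. Thus $L_0f=\nabla\cdot(m\nabla f)-Df$.

Let $H^{\pm1/2}$ be the real homogeneous Sobolev spaces, with norms
\[
\|u\|^2_{\pm1/2}=\int|p|^{\pm1}|\hat u(p)|^2dp\,,
\]
where $\hat u$ is the unitary Fourier transform. They embed continuously in the
tempered distributions and contain $\cS$ densely. They are dual to each other under
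the $L^2$ pairing, which we write as an integral. The operator $\mu=\sqrt{-\nabla^2}$
is unitary from $H^{1/2}$ onto $H^{-1/2}$. With $q=2d/(d+1)$, the Sobolev inequality
\cite[Sect.~1.3]{BCD} gives $H^{1/2}\subset L^{q/(q-1)}$, $L^q\subset H^{-1/2}$ and
\begin{equation}\label{sob}
\|u\|_{-1/2}\leq C\|u\|_{L^q}\,,\qquad
\|u\|_{1/2}=\|\nabla u\|_{-1/2}\leq C\|\nabla u\|_{L^q}\,.
\end{equation}

As in \cite{LM}, the one particle space is the space
$\cH=H^{1/2}\oplus H^{-1/2}$ of Cauchy data $\langle f,g\rangle$, with complex
structure $\imath_0\langle f,g\rangle=\langle\mu^{-1}g,-\mu f\rangle$ and symplectic
form
\begin{equation}\label{symp}
\Im(\langle f_1,g_1\rangle,\langle f_2,g_2\rangle)=\frac12\int(g_1f_2-f_1g_2)\,.
\end{equation}
We identify $\cH$ with the complexification of $H^{-1/2}$ by
\begin{equation}\label{cx}
\langle f,g\rangle\longleftrightarrow\xi=g+i\mu f\,.
\end{equation}
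Then $\imath_0$ is multiplication by $i$, and
$(\xi,\eta)=\frac12\int\bar\xi\,\mu^{-1}\eta$. The subspace $H(B)$ is the closure of
the data in $\cS^2$ with support in $B$.

\begin{lemma}\label{supp}
Let $\langle f,g\rangle\in\cH$. Then $\langle f,g\rangle\in H(B)'$ iff $f$ and $g$
vanish on $B$, and $\langle f,g\rangle\in H(B)$ iff $f$ and $g$ vanish on $B'$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{symp}, and data in $H(B)$ clearly vanish on
$B'$. Conversely, let $u\in H^{\pm1/2}$ vanish on $B'$. As $\lambda\downarrow1$, the
dilates $u(\lambda\,\cdot)$ converge to $u$ in norm, and they have compact support
in $B$. Mollifying them gives approximants in $\cS$ supported in $B$.
\end{proof}

Let
\[
M:D(M)\subset H^{-1/2}\to H^{1/2}\,,\qquad L:D(L)\subset H^{1/2}\to H^{-1/2}
\]
be the closures of the operators \eqref{ML} on $\cS$. They exist because norm
convergence implies convergence as distributions. For the same reason, $Mg=mg$ as
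distributions for every $g\in D(M)$.

Denote by $\cF_k$ the space of real smooth functions $u$ with
$|\partial^\alpha u|\leq C_\alpha(1+r)^{-k-|\alpha|}$ for all $\alpha$. Fix
$\kappa\in\cS$ equal to $1$ on $B$, and put $\kappa_R=\kappa(\cdot/R)$, $R\geq1$.

\begin{lemma}\label{decay}
$\cF_{d+1}\subset D(M)$ and $\cF_d\subset D(L)$.
\end{lemma}

\begin{proof}
If $u\in\cF_k$, the functions $\kappa_Ru\in\cS$ satisfy the bounds of $\cF_k$
uniformly in $R$. Hence $\kappa_Ru$ and $\nabla(m\kappa_Ru)$ (for $k=d+1$), and
$\nabla(\kappa_Ru)$ and $L_0(\kappa_Ru)$ (for $k=d$), are dominated by a multiple of
$(1+r)^{-d}\in L^q$. They converge pointwise as $R\to\infty$, so they converge in
$L^q$. Now apply \eqref{sob}.
\end{proof}

\section{Massless Hamiltonian}\label{ham}
In the picture \eqref{cx}, define
\[
A=\mu M\quad\text{on}\quad D(M)+iD(M)\,.
\]
This operator is closed. It is symmetric, since
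$(\xi,A\eta)=\frac12\int m\,\bar\xi\eta$ on the core $\cS+i\cS$. As
$iA(g+i\mu f)=-\mu M\mu f+i\mu Mg$, we have on Cauchy data
\begin{equation}\label{K}
K:=\imath_0A=\begin{bmatrix}0&M\\-\mu M\mu&0\end{bmatrix}.
\end{equation}

\subsection{The Poisson kernels}
For $z=(x,\tau)\in\RR^d\times(0,\infty)$, consider the Poisson kernel
\cite[Ch.~I]{SW}
\[
\Pi_z(y)=\frac{c_d\,\tau}{(\tau^2+|y-x|^2)^{(d+1)/2}}\,,\qquad
\hat\Pi_z(p)=(2\pi)^{-d/2}e^{-\tau|p|-ix\cdot p}\,,
\]
where $c_d>0$ is such that $\int\Pi_z=1$. We regard it as a vector of $\cH$. It
depends real analytically on $z$, because $\hat\Pi_z\in L^2(dp/|p|)$ is holomorphic
in the region $\Re\tau>|\Im x|$. For $\xi\in\cH$ we have
\begin{equation}\label{repr}
2(\Pi_z,\xi)=(e^{-\tau\mu}\mu^{-1}\xi)(x)\,,
\end{equation}
so the $\Pi_z$ are total. Moreover
\begin{equation}\label{Q}
\mu^{-1}\Pi_z=\int_\tau^\infty\Pi_{(x,t)}\,dt=\frac{c_d}{d-1}\,Q_z\,,\qquad
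Q_z(y)=(\tau^2+|y-x|^2)^{-D}\,.
\end{equation}
By \eqref{repr} and \eqref{Q}, with a constant $c>0$,
\begin{equation}\label{gram}
(\Pi_{z_1},\Pi_{z_2})=c\,\big(|x_1-x_2|^2+(\tau_1+\tau_2)^2\big)^{-D}\,.
\end{equation}
Lemma \ref{decay} gives $\Pi_z\in D(A)$, and by Identity \ref{idP}
\begin{equation}\label{AP}
A\Pi_z=-\Big(\tfrac12(1-|x|^2+\tau^2)\,\partial_\tau+\tau\,x\cdot\nabla_x
+D\tau\Big)\Pi_z\,.
\end{equation}

We now pass to coordinates in which this vector field is $\partial_\theta$. For
$v\in B$ and $0<\theta<\pi$, set
\begin{equation}\label{coord}
\rho=\sqrt{1-|v|^2}\,,\qquad N=1+\rho\cos\theta\,,\qquad
z=(x,\tau)=\frac{(v,\ \rho\sin\theta)}{N}\,.
\end{equation}
This is the stereographic projection of the point
$(v,\rho\sin\theta,\rho\cos\theta)$ of the unit sphere in $\RR^{d+2}$. It is a
bijection of $B\times(0,\pi)$ onto the open half space, with inverse given by
\begin{equation}\label{inverse}
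N=\frac{2}{1+|z|^2}\,,\qquad v=Nx\,,\qquad\rho e^{i\theta}=N-1+iN\tau\,.
\end{equation}
By \eqref{inverse}, $v\in B$ and $\theta\in[0,\pi]$ extend continuously to the
boundary points $(x,0)$ with $|x|\neq1$. There $\theta=0$ if $x\in B$, and
$\theta=\pi$ if $x\in B'$.

\begin{lemma}\label{hyp}
The curves $\psi_v(\theta)=N^{-D}\Pi_z$, $v\in B$, satisfy the assumptions of
Proposition \ref{curves}.
\end{lemma}

\begin{proof}
Analyticity and $(b)$ were shown above. At fixed $v$ we have
$\partial_\theta N=-\tau N$, so
\[
\partial_\theta N^{-D}=D\tau N^{-D}\,,\qquad\partial_\theta x=\tau x\,,\qquad
\partial_\theta\tau=\frac{N-1}{N}+\tau^2=\tfrac12(1-|x|^2+\tau^2)\,.
\]
Thus $(a)$ is \eqref{AP}. Next, $N|z|^2=2-N$ gives
$N_1N_2(|z_1|^2+|z_2|^2)=2-2(N_1-1)(N_2-1)$. Expanding the squares in \eqref{gram},
we obtain
\[
(\psi_{v_1}(\theta_1),\psi_{v_2}(\theta_2))
=2^{-D}c\,\big(1-v_1\cdot v_2-\rho_1\rho_2\cos(\theta_1+\theta_2)\big)^{-D}\,,
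\]
which implies $(c)$.
\end{proof}

\subsection{The modular operator}
By Proposition \ref{curves}, $A$ is selfadjoint and we have a standard subspace $V$
with $\Delta_V=e^{-2\pi A}$.

\begin{proposition}\label{VHB}
$V=H(B)$.
\end{proposition}

\begin{proof}
Let $\xi=g+i\mu f\in\cH_b$. By \eqref{repr} and \eqref{transport},
\[
(e^{-\tau\mu}\mu^{-1}\xi)(x)
=2N^D\big(\Pi_{(v,\rho)},e^{(\frac\pi2-\theta)A}\xi\big)\,,\qquad\tau>0\,.
\]
Let $\tau\downarrow0$. The left-hand side tends to $\mu^{-1}\xi=\mu^{-1}g+if$ as a
distribution in $x$. The right-hand side converges locally uniformly on $B\cup B'$,
being jointly continuous in $(v,\theta)\in B\times[0,\pi]$. Its limit is its value
at $\theta=0$ on $B$, and at $\theta=\pi$ on $B'$.

Suppose that $\xi\in V$. By Proposition \ref{curves} the limit is real on $B'$, so
$f$ vanishes on $B'$. The same applies to the vector $iA\xi\in V\cap\cH_b$, whose
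first Cauchy datum is $mg$ by \eqref{K}. As $m$ has no zero in $B'$, also $g$
vanishes on $B'$. By Lemma \ref{supp} and density, $V\subset H(B)$.

If $\xi\in V'$, the limit is real on $B$, and the same argument shows that $f$ and
$g$ vanish on $B$. Thus $V'\subset H(B)'$, that is, $H(B)\subset V$.
\end{proof}

\subsection{The domain}
We have found $\Delta_B$. It remains to compare the lower entry of \eqref{K} with
$L$. Since $\mu$ is unitary, the selfadjointness of $A$ means that
$\mu M=M^*\mu^{-1}$, or
\begin{equation}\label{Mstar}
M^*=\mu M\mu\,.
\end{equation}
Put $Q=Q_{(0,1)}=(1+r^2)^{-D}$.

\begin{proposition}\label{dom}
$L\subset-M^*$, and $-M^*f=L_0f$ as distributions for all $f\in D(M^*)$. Moreover
\[
D(M^*)=D(L)+\RR Q\,,
\]
and $Q\in D(L)$ iff $d\geq3$.
\end{proposition}

\begin{proof}
For $\phi,g\in\cS$, Identity \ref{idL} gives
$(Mg,\phi)_{1/2}=\int g\,m\,\mu\phi=-(g,L_0\phi)_{-1/2}$. So $L\subset-M^*$. By
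\eqref{Mstar}, $\mu\phi\in D(M)$ and $\mu M\mu\phi=-L_0\phi$. Hence, for
$f\in D(M^*)$,
\[
\int(M^*f)\,\phi=(M^*f,\mu\phi)_{-1/2}=(f,M\mu\phi)_{1/2}=-\int f\,L_0\phi\,.
\]
As $L_0$ is formally symmetric, $-M^*f=L_0f$.

By Proposition \ref{curves}, the real span of the $\Pi_z$ is a core for $M$. By
\eqref{Q} and \eqref{Mstar}, the real span of the $Q_z$ is then a core for $M^*$.
The first derivatives of $Q_z$ with respect to $z$ lie in $\cF_d$, with bounds
locally uniform in $z$, so $Q_z-Q\in\cF_d\subset D(L)$. Therefore the subspace
$D(L)+\RR Q$ of $D(M^*)$ contains a core. It is closed in the graph norm, so it is
all of $D(M^*)$.

Let $d\geq3$. As in Lemma \ref{decay}, $\kappa_RQ\to Q$ in $H^{1/2}$. By Identity
\ref{idQ}, $\kappa_RL_0Q$ is bounded in $L^q$. The difference
$L_0(\kappa_RQ)-\kappa_RL_0Q$ is supported in a shell $R\leq r\leq CR$, where it is
$O(R^{1-d})$, so its $L^q$ norm is $O(R^{(3-d)/2})$. Thus $L(\kappa_RQ)$ is bounded
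in $H^{-1/2}$. The graph of $L$ is weakly closed, hence $Q\in D(L)$.

Let $d=2$. The function $\eta=(1+r^2)^{-1}\in\cF_2$ lies in both $H^{1/2}$ and
$L^q\subset H^{-1/2}$. So
\[
\ell(g)=2\int\eta\,g-2\int\eta\,Mg
\]
is continuous on $D(M)$ in the graph norm. If $g\in\cF_3$, both pairings are
ordinary integrals, and $\ell(g)=\int g$ because $2\eta(1-m)=1$. For $f\in\cS$ we
have $\mu f=-\frac1{2\pi}\nabla^2(r^{-1}*f)\in\cF_3$, and $\int\mu f=0$ because
$|p|\hat f(p)$ vanishes at $p=0$. Thus $f\mapsto\ell(\mu f)$, which is continuous in
the graph norm of $M^*$, vanishes on $\cS$ and hence on $D(L)$. But $\mu Q$ is a
positive multiple of $\Pi_{(0,1)}$, so $\ell(\mu Q)>0$ and $Q\notin D(L)$.
\end{proof}

We can now state the result.

\begin{theorem}\label{main}
Let $d\geq2$. The subspace $H(B)$ is standard, and $\log\Delta_B=-2\pi A$, where
$A=-\imath_0K$ and
\[
K=\begin{bmatrix}0&M\\-M^*&0\end{bmatrix}.
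\]
The operator $-M^*=-\mu M\mu$ extends $L$ and acts as the Legendre operator $L_0$.
\begin{itemize}
\item[$(i)$] If $d\geq3$, then $-M^*=L$, and $\cS^2$ is a core for $\log\Delta_B$.
\item[$(ii)$] If $d=2$, then $D(L)$ has codimension one in $D(M^*)$. The space
$\cS^2$ is not a core for $\log\Delta_B$, while
$\big(\cS+\RR(1+r^2)^{-1/2}\big)\oplus\cS$ is.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Propositions \ref{VHB} and \ref{dom} with \eqref{K} and \eqref{Mstar}.
\end{proof}

\begin{remark}
In \cite[Lemma~4.6]{LM}, $\cS^2$ is said to be a core for all $d\geq2$. The argument
there takes the smooth data with compact support in $B\cup B'$ to be invariant under
the modular group. However, the conformal flow carries points of $B'$ to infinity
in finite time. By Theorem \ref{main}, this affects the conclusion only for $d=2$.
\end{remark}

For $\Phi=\langle f,g\rangle\in\cS^2$, let
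$\langle T_{00}\rangle_\Phi=\frac12(g^2+|\nabla f|^2)$ be the energy density at time
zero.

\begin{corollary}\label{form}
For $d\geq2$ and $\Phi=\langle f,g\rangle\in\cS^2$,
\[
-(\Phi,\log\Delta_B\,\Phi)=2\pi\int_{\RR^d}\frac{1-r^2}{2}\langle T_{00}\rangle_\Phi
+\pi D\int_{\RR^d}f^2\,.
\]
\end{corollary}

\begin{proof}
By \eqref{symp}, $(\Phi,A\Phi)=\Im(\Phi,K\Phi)=\frac12\int(mg^2-fL_0f)$. Integrate
by parts.
\end{proof}

\section{Entropy of a wave packet}\label{ent}
We first check that $H(B)\cap H(B)'=\{0\}$. By Lemma \ref{supp}, data
$\langle f,g\rangle$ in this intersection are supported in $\partial B$. Since $f$
is a function, $f=0$. Given $\phi\in\cS$, put
$\phi_\varepsilon=\phi\,\vartheta(m/\varepsilon)$, where
$\vartheta\in C_0^\infty(\RR)$ equals $1$ near $0$. As $\varepsilon\downarrow0$,
$\phi_\varepsilon\to0$ in $L^2$, while
\[
\|\phi_\varepsilon\|_{1/2}^2
\leq\|\phi_\varepsilon\|_{L^2}\|\nabla\phi_\varepsilon\|_{L^2}=O(1)\,.
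\]
So $\phi_\varepsilon\to0$ weakly in $H^{1/2}$, and
$\int g\phi=\int g\phi_\varepsilon\to0$. Thus $g=0$.

The cutting projection $P_B:h+h'\mapsto h$ is therefore well defined on
$H(B)+H(B)'$. The entropy of $\Phi$ in $B$ \cite{CLR,LM} is
\[
S_\Phi=\Im(P_B\,i\log\Delta_B\,\Phi,\Phi)\,.
\]
The entries are ordered so that $S_\Phi=-(\Phi,\log\Delta_B\,\Phi)$ for
$\Phi\in H(B)\cap D(A)$. We recover \cite[Thm.~5.4]{LM}.

\begin{corollary}
For $d\geq2$ and $\Phi=\langle f,g\rangle\in\cS^2$,
\[
S_\Phi=2\pi\int_B\frac{1-r^2}{2}\langle T_{00}\rangle_\Phi+\pi D\int_Bf^2\,.
\]
\end{corollary}

\begin{proof}
We have $i\log\Delta_B\,\Phi=-2\pi K\Phi$ and $K\Phi=\langle mg,L_0f\rangle$. Let
$\chi_B$ be the characteristic function of $B$. The function $\chi_Bmg$ is
Lipschitz and $\chi_BL_0f$ is bounded, both with compact support, so
$\chi_BK\Phi\in\cH$. By Lemma \ref{supp}, $\chi_BK\Phi\in H(B)$ and
$K\Phi-\chi_BK\Phi\in H(B)'$. Hence
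\[
S_\Phi=2\pi\Im(\Phi,\chi_BK\Phi)=\pi\int_B(mg^2-fL_0f)\,.
\]
Integrate by parts; there is no boundary term, because $m=0$ on $\partial B$.
\end{proof}

\section{Appendix. Elementary identities}
Under the Fourier transform, multiplication by $m$ becomes $\frac12(1+\nabla_p^2)$.
Since $d\geq2$, the relations $\nabla_p|p|=p/|p|$ and $\nabla_p^2|p|=2D/|p|$ hold as
distributions, and the computations below produce no term supported at $p=0$.

\begin{identity}\label{idP}
$\mu(m\Pi_z)=-\big(\tfrac12(1-|x|^2+\tau^2)\partial_\tau+\tau\,x\cdot\nabla_x
+D\tau\big)\Pi_z$.
\end{identity}

\begin{proof}
With $E=e^{-\tau|p|-ix\cdot p}$ we have $\nabla_pE=-(\tau p/|p|+ix)E$, so
\[
\tfrac12|p|(1+\nabla_p^2)E
=\big(\tfrac12(1-|x|^2+\tau^2)|p|+i\tau\,x\cdot p-D\tau\big)E\,.
\]
Now use $|p|E=-\partial_\tau E$ and $ipE=-\nabla_xE$.
\end{proof}

\begin{identity}\label{idL}
$m\,\mu\phi=-\mu^{-1}L_0\phi$ for $\phi\in\cS$.
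\end{identity}

\begin{proof}
The Fourier transform of $m\,\mu\phi$ is
\[
\tfrac12(1+\nabla_p^2)(|p|\hat\phi)
=\tfrac12|p|(1+\nabla_p^2)\hat\phi+|p|^{-1}(p\cdot\nabla_p+D)\hat\phi\,.
\]
That of $-L_0\phi$ is
\[
\tfrac12(1+\nabla_p^2)(|p|^2\hat\phi)-(p\cdot\nabla_p+d)\hat\phi+D\hat\phi
=\tfrac12|p|^2(1+\nabla_p^2)\hat\phi+(p\cdot\nabla_p+D)\hat\phi\,,
\]
which is $|p|$ times the former.
\end{proof}

\begin{identity}\label{idQ}
$L_0Q=2D(D+1)(r^2-1)(1+r^2)^{-D-2}$. In particular, $L_0Q\in\cF_{d+1}$.
\end{identity}

\begin{proof}
With $w=1+|y|^2$ we have $m\nabla Q=D\,y\,(w^{-D}-2w^{-D-1})$. Apply
$\nabla\cdot(y\,w^{-k})=(d-2k)w^{-k}+2k\,w^{-k-1}$ with $k=D$ and $k=D+1$, and
subtract $DQ$.
\end{proof}

\end{document}
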